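\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Prob}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Reel}{Re}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Divisors modulo one]{Divisors modulo one: stable limit laws and
the optimality of the Hall--K\'atai exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall and K\'atai showed in the 1970s that, for almost all $n$, the numbers
$\log d$ with $d\mid n$ are equidistributed modulo $1$ with discrepancy at
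most $\tau(n)^{\lambda+o(1)}$, where $\lambda=\log(4/\pi)/\log 2$. We prove
that this exponent cannot be lowered. This follows from a Cauchy limit law
for the number of divisors in a fixed arc. We also find the limit law for
arcs of length $\tau(n)^{-\delta}$, for every $0<\delta<1$. As $\delta$
increases it is Cauchy, then stable with an index growing from $1$ to $2$,
and finally Gaussian.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The basic example in the theory of uniform distribution on divisors (see
\cite{HT,Ten}) is the family of the $\tau(n)$ numbers $\log d$, for
$d\mid n$, reduced modulo $1$. If $I\subset\RR/\ZZ$ is an arc of length
$\eta$, let
$$
D(n;I)=|\{d\mid n\,:\,\log d\in I\}|-\eta\,\tau(n),\qquad
\Delta(n)=\sup_I|D(n;I)|.
$$
Hall~\cite{Hall1} proved that $\Delta(n)\leq\tau(n)^{1/2+o(1)}$ for almost
all $n$, that is, on a set of natural density $1$. Soon afterwards,
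Hall~\cite{Hall2} and K\'atai~\cite{Katai} found that the divisors are
spread more evenly than independent random points: for almost all $n$,
\begin{equation}\label{eq-hk}
\Delta(n)\leq\tau(n)^{\lambda+o(1)},\qquad
\lambda=\frac{\log(4/\pi)}{\log 2}=0.3485\ldots
\end{equation}
To our knowledge, it has remained open since then whether $\lambda$ can be
replaced by a smaller number; see the discussion in~\cite{Ten}.

The constant $4/\pi$ is the mean value of $|1+e^{2\pi it}|$. It enters
through a first moment bound for each term in the Erd\H{o}s--Tur\'an
inequality. Each of these moments is carried by a very sparse set of
integers, so one might expect that removing an exceptional set would
improve~(\ref{eq-hk}). Our first result is that it does not.

\begin{thm}\label{th-disc}
Let $\xi(n)$ tend to infinity arbitrarily slowly. For almost all $n$,
$$
\frac{1}{\xi(n)}\Bigl(\frac4\pi\Bigr)^{\omega(n)}\leq\Delta(n)\leq
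(\log\log n)^6\Bigl(\frac4\pi\Bigr)^{\omega(n)},
$$
where $\omega(n)$ is the number of distinct prime factors of $n$. In
particular, $\Delta(n)=\tau(n)^{\lambda+o(1)}$ for almost all $n$.
\end{thm}

The lower bound comes from a limit theorem for $D(n;I)$, which needs some
notation. For $1\leq\alpha\leq2$, let $\ell_\alpha$ be the multiplicative
function such that
$$
\ell_\alpha(p^a)=\int_0^1|1+e(t)+\cdots+e(at)|^\alpha dt,\qquad
e(t)=e^{2\pi it}.
$$
Thus $\ell_\alpha\geq1$, $\ell_1(p)=4/\pi$ and $\ell_2=\tau$. For
$\alpha\geq0$, put
$$
\Lambda(\alpha)=\log\int_0^1|1+e(t)|^\alpha dt
=\log\frac{\Gamma(1+\alpha)}{\Gamma(1+\alpha/2)^2},\qquad
\delta_\alpha=\frac{\alpha\Lambda'(\alpha)-\Lambda(\alpha)}{\log2}.
$$
The function $\Lambda$ is non-negative and strictly convex, with
$\Lambda(0)=0$. Hence $\delta_\alpha$ increases with $\alpha$, and one finds
$$
\delta_1=\frac{\log\pi-1}{\log2}=0.2088\ldots,\qquad
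\delta_2=\frac1{\log2}-1=0.4426\ldots
$$

\begin{defn}
A real number $\eta$ is \emph{admissible} if $j\eta+\log\rho\notin\ZZ$ for
every $j\in\ZZ$ and every positive rational $\rho\neq1$. We write
$\mu(\eta)$ for the mean value of $|\sin\pi k\eta|$ over the integers
$k\geq1$.
\end{defn}

Only countably many numbers fail to be admissible, and all real algebraic
numbers are admissible by the Hermite--Lindemann Theorem. We have
$\mu(1/2)=1/2$, and $\mu(\eta)=2/\pi$ if $\eta$ is irrational. The
\emph{Cauchy law of scale $\kappa$} is the law with characteristic function
$e^{-\kappa|u|}$.

\begin{thm}\label{th-main}
Let $n$ be a uniformly distributed integer in $[1,x]$. Let $I$ be an arc of
length $\eta$, whose center may depend on $x$ but not on $n$. The following
limits hold in law as $x\to+\infty$.

\emph{(1)} If $\eta\in(0,1)$ is fixed and admissible, then
$D(n;I)/\ell_1(n)$ converges to the Cauchy law of scale $2\mu(\eta)/\pi$.

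\emph{(2)} If $\eta=\tau(n)^{-\delta}$ with $0<\delta\leq\delta_1$, then
$D(n;I)/\ell_1(n)$ converges to a Cauchy law. The scale is $4/\pi^2$ if
$\delta<\delta_1$, and $2/\pi^2$ if $\delta=\delta_1$.

\emph{(3)} If $\eta=\tau(n)^{-\delta}$ with $\delta=\delta_\alpha$ and
$1<\alpha<2$, then
$$
\Bigl(\frac{\sqrt{2\pi\Lambda''(\alpha)\log\log x}}
{\eta^{\alpha-1}\ell_\alpha(n)}\Bigr)^{1/\alpha}D(n;I)
$$
converges to the stable law with characteristic function
$\exp(-\kappa_\alpha|u|^\alpha)$, where
$$
\kappa_\alpha=C_\alpha\int_0^\infty
\Bigl|\frac{2\sin\pi t}{\pi t}\Bigr|^\alpha dt,\qquad
C_\alpha=\frac{\Gamma(1-\alpha/2)}{\alpha\,2^\alpha\,\Gamma(1+\alpha/2)}.
$$

\emph{(4)} If $\eta=\tau(n)^{-\delta}$ with $\delta_2\leq\delta<1$, then
$D(n;I)/\sqrt{\eta\tau(n)}$ converges to a centered Gaussian law. The
variance is $1$ if $\delta>\delta_2$, and $1/2$ if $\delta=\delta_2$.
\end{thm}

So the divisors fluctuate like independent uniform points only for
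$\delta>\delta_2$. In longer arcs the fluctuations are smaller.

Two earlier groups of results in probability theory are close to this one.
Kesten~\cite{Kesten} obtained a Cauchy law for the discrepancy of a random
rotation. Dolgopyat and Fayad~\cite{DF} derived laws of that kind from a
sparse set of large terms in a Fourier series, and the same mechanism is
behind~(1). The passage from stable to Gaussian laws, with half of the
variance at the critical point, was found for sums of \emph{independent}
random exponentials by Bovier, Kurkova and L\"owe~\cite{BKL} and by Ben
Arous, Bogachev and Molchanov~\cite{BBM}. Our computation of the limit laws
uses exponential tilting, as theirs does. At the scale of the mean spacing,
which we do not treat, related subset sums are studied in~\cite{BCMN,KL}.

The main difficulty here is the lack of independence. If $n$ has about $m$
prime factors, the Fourier series of $D(n;I)$ has exponentially many
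relevant terms, and all of them are functions of the same $m$ angles. We show
that their sum nevertheless behaves as if they were independent. To do so we
compute truncated moments, and we organize the linear relations between
frequencies by means of Edmonds's packing and covering theorems for matroids.

Section~\ref{sec-products} contains the properties of random products on the
circle that we need. Section~\ref{sec-limit} proves a general limit theorem
for sums of such products, and involves no arithmetic. In
Section~\ref{sec-arith}, we reduce the divisors of a random integer to this
setting and prove Theorems~\ref{th-main} and~\ref{th-disc}.

\medskip
\textbf{Notation.} Integrals with no stated range, and the norms
$\|f\|_q$, are taken over $\RR/\ZZ$. Fourier coefficients are written
$\hat f(j)$, and $\|t\|$ is the distance from $t$ to $\ZZ$. We write
$\varphi$ for the standard Gaussian density, and
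$J_0(y)=\int\cos(y\cos2\pi t)\,dt$ for the Bessel function. The letter $c$
denotes a positive constant which may change from line to line.

\section{General properties of random products on the circle}
\label{sec-products}

Let $\theta_1,\ldots,\theta_m$ be independent and uniformly distributed on
$\RR/\ZZ$, where $m\to+\infty$. We put
$$
\Theta=\theta_1+\cdots+\theta_m,\qquad
Z_k=\prod_{j=1}^m(1+e(k\theta_j))\quad(k\geq1),\qquad F(t)=|1+e(t)|.
$$
All the $Z_k$ have the same law, and $\E|Z_k|^\alpha=e^{m\Lambda(\alpha)}$.

\subsection{A single product}

Fix $\alpha\in[1,2]$. Let $T_m$ be the sum of $m$ independent copies of
$\log F(t)$, where $t$ has density $e^{-\Lambda(\alpha)}F^\alpha$. It has
mean $m\Lambda'(\alpha)$ and variance $\gamma_m=m\Lambda''(\alpha)$. For
$b\neq0$ and $g$ bounded, the definition gives
\begin{equation}\label{eq-tilt}
\E\bigl[|bZ_k|^\alpha g(\log|bZ_k|)\bigr]
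=\E|bZ_k|^\alpha\cdot\E\,g(\log|b|+T_m).
\end{equation}

\begin{lem}\label{lm-llt}
Suppose that $g$ is continuous and $g(v)\ll e^{-c|v|}$. Uniformly for
$b\neq0$, we have
$$
\E\,g(\log|b|+T_m)=\frac1{\sqrt{\gamma_m}}
\Bigl(\varphi(\zeta)\int_\RR g+o\Bigl(\frac1{1+\zeta^2}\Bigr)\Bigr),\qquad
\zeta=\frac{\log|b|+m\Lambda'(\alpha)}{\sqrt{\gamma_m}}.
$$
\end{lem}

\begin{proof}
We use the non-uniform local limit theorem~\cite[Ch.~VII]{Petrov}. It states
that, for i.i.d.\ summands with a finite third moment, if some partial sum
has a bounded density, then the density $\varphi_m$ of the standardized sum
satisfies $\sup_y(1+y^2)|\varphi_m(y)-\varphi(y)|\to0$.

Our summands have moments of all orders. Their density decays exponentially
at $-\infty$, and its only singularity is an inverse square root at
$\log2$. It therefore lies in $L^{3/2}$, and its third convolution power is
bounded by Young's inequality. The expectation to be computed is
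$$
\gamma_m^{-1/2}\int_\RR g(v)\varphi_m(v\gamma_m^{-1/2}-\zeta)\,dv.
$$
We replace $\varphi_m$ by $\varphi$ and apply the mean value theorem. Both
errors are controlled by the inequality
$(1+(y-\zeta)^2)^{-1}\leq2(1+y^2)(1+\zeta^2)^{-1}$.
\end{proof}

\subsection{Several products}

Put $H=\lfloor e^{\sqrt m}\rfloor$. This is larger than any power of $m$,
but smaller than any exponential $e^{cm}$.

\begin{defn}
A \emph{relation} between integers $k_i$ is an integer vector $(j_i)$ with
$|j_i|\leq2H$ and $\sum j_ik_i=0$. A family is \emph{free} if its only
relation is zero.
\end{defn}

For $l\in\ZZ$ and $\Reel z>0$, consider the multiplicative function
$$
\chi_{l,z}(w)=(w/|w|)^l|w|^z,\qquad\chi_{l,z}(0)=0,
$$
and let $f_{l,z}(t)=\chi_{l,z}(1+e(t))$. The integer $l$ and the size of all
families will stay bounded. Fix $0<\sigma\leq1/2$. If
$\sigma\leq\Reel z\leq2$, then $f_{l,z}$ is H\"older continuous of exponent
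$\sigma$, with constant $O(1+|z|)$. Its Fej\'er mean $P_{l,z}$ of degree $H$
therefore satisfies
\begin{equation}\label{eq-fejer}
\|f_{l,z}-P_{l,z}\|_\infty\ll(1+|z|)H^{-\sigma}.
\end{equation}
Passing to the Fej\'er mean preserves the integral. It increases neither the
norms $\|\cdot\|_q$ nor the moduli of the Fourier coefficients.

\begin{lem}\label{lm-free}
Let $(k_1,\ldots,k_d)$ be a free family of positive integers, and let
$\chi_i=\chi_{l_i,z_i}$ with $1/2\leq\Reel z_i\leq2$. Let $h\in\ZZ$. If
$h\neq0$, assume that $h+\sum j_ik_i\neq0$ for all integers $|j_i|\leq H$.
Then
$$
\E\Bigl[e(h\Theta)\prod_i\chi_i(Z_{k_i})\Bigr]
=\one_{h=0}\prod_i\E\chi_i(Z_{k_i})
+O\Bigl(\frac{m(1+\sum|z_i|)}{\sqrt H}\prod_i\E|\chi_i(Z_{k_i})|\Bigr).
$$
\end{lem}

\begin{proof}
The left side is $X^m$, where $X=\int e(ht)\prod f_{l_i,z_i}(k_it)\,dt$. The
main term is $X_0^m$, where $X_0=\one_{h=0}\prod\int f_{l_i,z_i}$. These two
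quantities agree if each $f$ is replaced by its Fej\'er mean, so
$X-X_0\ll(1+\sum|z_i|)H^{-1/2}$. The same argument, applied to the absolute
values, shows that $|X|$ and $|X_0|$ are at most
$(1+O(H^{-1/2}))\prod e^{\Lambda(\Reel z_i)}$. We conclude with
$|X^m-X_0^m|\leq m|X-X_0|\max(|X|,|X_0|)^{m-1}$.
\end{proof}

Products over two different free sets are rarely large together.

\begin{lem}\label{lm-gap}
Fix $d\geq1$ and $\alpha\in[1,2]$. Let $\mathcal K_1\neq\mathcal K_2$ be
free sets of $d$ positive integers, not necessarily disjoint. For large $m$,
$$
\E\Bigl[\prod_{k\in\mathcal K_1}|Z_k|^{\alpha/2}
\prod_{k\in\mathcal K_2}|Z_k|^{\alpha/2}\Bigr]
\leq e^{-cm}e^{dm\Lambda(\alpha)},
$$
where $c>0$ depends only on $d$ and $\alpha$.
\end{lem}

\begin{proof}
Let $\Pi_i(t)=\prod_{k\in\mathcal K_i}F(kt)$ and $g=\log(\Pi_1/\Pi_2)$.
Since
$$
\log F(t)=\sum_{j\geq1}\frac{(-1)^{j+1}}j\cos2\pi jt,
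$$
we have $|\hat g(k)|=1/2$ at the least element $k$ of the symmetric
difference of $\mathcal K_1$ and $\mathcal K_2$. Thus $\|g\|_1\geq1/2$,
while $\|g\|_2\ll_d1$. By the Cauchy--Schwarz inequality, $|g|\geq1/4$ on a
set of measure $\gg_d1$. After removing at most half of this set, all the
factors $F(kt)$ are also $\gg_d1$. Hence
$\int(\Pi_1^{\alpha/2}-\Pi_2^{\alpha/2})^2\gg1$.

On the other hand, freeness and~(\ref{eq-fejer}) give
$\int\Pi_i^\alpha=e^{d\Lambda(\alpha)}+o(1)$. It follows that
$\int(\Pi_1\Pi_2)^{\alpha/2}\leq e^{d\Lambda(\alpha)-c}$, and we take the
$m$-th power.
\end{proof}

Our last lemma is the main source of cancellation.

\begin{lem}\label{lm-coef}
If $l=\pm1$ and $0<\Reel z\leq1$, then $|\hat f_{l,z}(j)|\leq1$ for all $j$.
\end{lem}

\begin{proof}
We have $f_{l,z}(-t)=e(-lt)f_{l,z}(t)$, so the coefficients at the two
distinct integers $j$ and $l-j$ are equal. By Parseval's formula,
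$2|\hat f_{l,z}(j)|^2\leq\int F^{2\Reel z}\leq2$.
\end{proof}

\section{A limit theorem for sums of random products}\label{sec-limit}

\subsection{Statement}

Let $K=3^m$, and let $b_1,\ldots,b_K$ be complex numbers depending on $m$.
Fix $\alpha\in[1,2]$ and put
$$
W_k=b_kZ_k,\qquad w_k=\E|W_k|^\alpha,\qquad S=\sum_{k\leq K}\Reel W_k.
$$
Throughout this section we assume that, for some constants $c_0,C>0$,
\begin{equation}\label{eq-hyp}
\sum_k|b_k|\leq e^{-c_0m},\qquad\sum_kw_k\leq m^C.
\end{equation}

\begin{thm}\label{th-limit}
Suppose that
$$
\Psi_m(u)=\sum_{k\leq K}\E\bigl[1-J_0(u|W_k|)\bigr]
$$
converges for all $u\in\RR$ to a function $\Psi(u)$ which is continuous at
$0$. Then, for all $u\in\RR$ and $h\in\ZZ$,
$$
\E\bigl[e^{iuS}e(h\Theta)\bigr]\to\one_{h=0}\,e^{-\Psi(u)}.
$$
\end{thm}

The factor $e(h\Theta)$ expresses the asymptotic independence of $S$ and
$\Theta$. We will need it to handle the constraint $n\leq x$.

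Two consequences of~(\ref{eq-hyp}) will be used repeatedly. Since
$\Lambda(\alpha/2)<\Lambda(\alpha)/2$, we have
\begin{equation}\label{eq-null}
\max_k\E|W_k|^{\alpha/2}\ll e^{-cm}.
\end{equation}
By H\"older's inequality, for $0\leq\eps<1$ we have
\begin{equation}\label{eq-holder}
\sum_k\E|W_k|^{\alpha-\eps}\leq3^{\eps m}m^C,\qquad
\sum_k|b_k|^{1-\eps}\leq3^{\eps m}e^{-(1-\eps)c_0m}.
\end{equation}

\subsection{Truncated moments}

Let $W'_k$ be \emph{independent} random variables with rotation invariant
laws, such that $|W'_k|$ is distributed like $|W_k|$. For $R\geq1$, put
$$
Y_k=e^{-|W_k|^2/R^2}\Reel W_k,\qquad S_R=\sum_kY_k,
$$
and define $Y'_k$, $S'_R$ and $S'$ in the same way from the $W'_k$.

\begin{prop}\label{pr-moments}
For fixed $R\geq1$, $r\geq1$ and $h\in\ZZ$, we have
$$
\E\bigl[e(h\Theta)S_R^r\bigr]=\one_{h=0}\,\E\bigl[(S'_R)^r\bigr]+o(1).
$$
\end{prop}

The proof uses the following two theorems, and only for the matroid defined
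by a finite family of vectors.

\begin{lem}[Edmonds~\cite{Edm1,Edm2}]\label{lm-edmonds}
Consider a matroid on a finite set $A$, with rank function $\rk$.

\emph{(1)} If $|A\setminus A'|\geq2(\rk A-\rk A')$ for all $A'\subset A$,
then $A$ contains two disjoint bases.

\emph{(2)} If $|A'|\leq2\rk A'$ for all $A'\subset A$, then $A$ is the union
of two bases.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{pr-moments}]
Implied constants may depend on $R$, $r$, $h$, $\alpha$, $c_0$ and $C$. We
expand the moment as the sum, over $\mathbf k=(k_1,\ldots,k_r)$, of
$$
\mathcal M(\mathbf k)=\E\bigl[e(h\Theta)Y_{k_1}\cdots Y_{k_r}\bigr].
$$
The truncation is made multiplicative by Mellin inversion. If $p,q\geq0$ are
integers, $N=p+q$ and $0<\beta<N$, then
\begin{equation}\label{eq-mellin}
w^p\bar w^qe^{-N|w|^2/R^2}=\frac1{4\pi i}\int_{\Reel z=\beta}
\Gamma\Bigl(\frac{N-z}2\Bigr)\Bigl(\frac R{\sqrt N}\Bigr)^{N-z}
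\chi_{p-q,z}(w)\,dz.
\end{equation}

\smallskip
(a) \emph{Types.} Put $k_0=h$. The \emph{type} of $\mathbf k$ is the
subspace $\mathcal R\subset\QQ^{r+1}$ spanned by the relations between
$k_0,k_1,\ldots,k_r$. There are at most $(4H+1)^{(r+1)^2}=e^{O(\sqrt m)}$
types. We may therefore discard all the types for which we prove a uniform
bound $O(e^{-cm})$ on their contribution.

Let $v_0,\ldots,v_r$ be the images of the standard basis vectors in
$\QQ^{r+1}/\mathcal R$. There is a linear form which sends each $v_i$ to
$k_i$. In particular, $v_i=v_j$ if and only if $k_i=k_j$. We give
$\{1,\ldots,r\}$ the matroid structure of the vectors $v_i$ modulo
$\QQ v_0$. It has two properties:
\begin{itemize}
\item if $B$ is independent, then $(k_i)_{i\in B}$ is free;
\item if $B$ is a basis, then $\mathbf k$ is determined by its type and by
$(k_i)_{i\in B}$.
\end{itemize}
We call $\mathbf k$ \emph{regular} if each of its values occurs at least
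twice and the number of its distinct values equals the rank of the matroid.
This depends only on the type.

Choose $A\subset\{1,\ldots,r\}$ which maximizes $|A|-2\rk A$ and which is,
subject to this, as large as possible. By Lemma~\ref{lm-edmonds}\,(1), $A$
contains two disjoint bases $A_1$, $A_2$ of $A$. For every non-empty subset
$A'$ of the complement $A^c$, we have
\begin{equation}\label{eq-sparse}
|A'|<2(\rk(A\cup A')-\rk A).
\end{equation}

\smallskip
(b) \emph{Types with $A^c\neq\emptyset$.} Let $\mathcal V$ be the span of
$v_0$ and the $v_i$ for $i\in A$. By~(\ref{eq-sparse}) and
Lemma~\ref{lm-edmonds}\,(2), the family $(v_i)_{i\in A^c}$, taken modulo
$\mathcal V$, is the union of two of its bases. This gives a partition
$A^c=U\sqcup B_1\sqcup B_2$ in which these bases are $U\cup B_1$ and
$U\cup B_2$. The inequality~(\ref{eq-sparse}) is strict for $A'=A^c$, so
$U$ is not empty.

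Let $\sigma>0$ be a small constant, and put $\alpha'=\alpha-2\sigma$. Write
$\Reel w=(w+\bar w)/2$ and apply~(\ref{eq-mellin}) with $N=1$ to each
$Y_{k_i}$, on the line
$$
\Reel z_i=\begin{cases}
\alpha'/2&\text{if }i\in A_1\cup A_2\cup B_1\cup B_2,\\
1-\sigma&\text{if }i\in U,\\
\sigma&\text{otherwise.}
\end{cases}
$$
The expectation inside the integrals has modulus
$|X|^m\prod|b_{k_i}|^{\Reel z_i}$, where
$$
X=\int e(ht)\prod_{i=1}^rf_{l_i,z_i}(k_it)\,dt,\qquad l_i=\pm1.
$$
Let $X^*$ be the same integral formed with the Fej\'er means
$P_i=P_{l_i,z_i}$. With $G(t)=e(ht)\prod_{i\in A}P_i(k_it)$, we have
\begin{equation}\label{eq-xstar}
X^*=\sum_{(j_i)_{i\in A^c}}\hat G\Bigl(-\sum_{i\in A^c}j_ik_i\Bigr)
\prod_{i\in A^c}\hat P_i(j_i).
\end{equation}
The families indexed by $A_1$ and by $A_2$ are free, and $|P_i|^2$ has
degree at most $2H$. The Cauchy--Schwarz inequality therefore gives
$$
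\sup|\hat G|\leq\|G\|_1\leq2^{\sigma r}\prod_{i\in A_1\cup A_2}\|P_i\|_2.
$$

A non-zero term in~(\ref{eq-xstar}) gives a relation between
$k_0,\ldots,k_r$, and hence $\sum_{i\in A^c}j_iv_i\in\mathcal V$. Such a
vector $(j_i)$ is determined by its coordinates in $B_1$, because
$U\cup B_2$ is independent modulo $\mathcal V$. In the same way, it is
determined by its coordinates in $B_2$. We bound the factors with $i\in U$
by Lemma~\ref{lm-coef}, and we apply the Cauchy--Schwarz inequality to the
products over $B_1$ and $B_2$. This yields
$$
|X^*|\leq2^{\sigma r}\prod_{i\in A_1\cup A_2\cup B_1\cup B_2}\|P_i\|_2
\leq\Xi,\qquad\Xi=2^{\sigma r}e^{(|A_1|+|B_1|)\Lambda(\alpha')}.
$$
Since $\Xi\geq1$, it follows from~(\ref{eq-fejer}) that
$$
|X|^m\leq\Xi^m\exp\Bigl(O\Bigl(mH^{-\sigma}\Bigl(1+\sum|z_i|\Bigr)\Bigr)\Bigr).
$$
As $mH^{-\sigma}\to0$, the last factor is absorbed by the exponential decay
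of the gamma functions. Put $w'_k=\E|W_k|^{\alpha'}$. Using $|b_k|\leq1$ and
the inequality between geometric and arithmetic means, we obtain
$$
\mathcal M(\mathbf k)\ll_\sigma2^{\sigma rm}\prod_{i\in U}|b_{k_i}|^{1-\sigma}
\Bigl(\prod_{i\in A_1\cup B_1}w'_{k_i}+\prod_{i\in A_2\cup B_2}w'_{k_i}\Bigr).
$$
Both $A_1\cup B_1\cup U$ and $A_2\cup B_2\cup U$ are bases of
$\{1,\ldots,r\}$. So, by~(\ref{eq-holder}), the sum over all $\mathbf k$ of
the given type is
$$
\ll_\sigma m^{Cr}\exp\bigl(O(\sigma m)-(1-\sigma)c_0|U|m\bigr).
$$
This is $O(e^{-cm})$ when $\sigma$ is small enough.

\smallskip
(c) \emph{Irregular types with $A^c=\emptyset$.} Here $A_1$ and $A_2$ are
bases of $\{1,\ldots,r\}$. We claim that, possibly after changing $A_1$,
\begin{equation}\label{eq-dense}
\mathcal M(\mathbf k)\ll e^{-cm}
\Bigl(\prod_{i\in A_1}w_{k_i}+\prod_{i\in A_2}w_{k_i}\Bigr).
\end{equation}
The type then contributes $O(m^{Cr}e^{-cm})$. To prove the claim we use only
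the bound $Y_k\ll\min(1,|W_k|^{\alpha/2})$.

Suppose first that $v_j\in\QQ v_0$ for some $j\geq1$. Then
$j\notin A_1\cup A_2$, and
$$
\mathcal M(\mathbf k)\ll\E\Bigl[|W_{k_j}|^{\alpha/2}
\Bigl(\prod_{i\in A_1}|W_{k_i}|^\alpha+\prod_{i\in A_2}|W_{k_i}|^\alpha\Bigr)\Bigr].
$$
Since $k_j\neq0$, the families indexed by $A_1\cup\{j\}$ and
$A_2\cup\{j\}$ are free. Thus Lemma~\ref{lm-free} and~(\ref{eq-null})
give~(\ref{eq-dense}).

Suppose now that there is no such $j$. If $\mathbf k$ takes different sets
of values on $A_1$ and on $A_2$, then~(\ref{eq-dense}) follows from
Lemma~\ref{lm-gap}. If it takes the same set of values on both, then some
$k_j$ lies outside this set, since otherwise $\mathbf k$ would be regular.
As $v_j\notin\QQ v_0$, we can exchange $j$ for an element of $A_1$. The new
basis is still disjoint from $A_2$, and Lemma~\ref{lm-gap} now applies.

\smallskip
(d) \emph{Regular types.} For these, $|A|-2\rk A$ is maximal at
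$A=\{1,\ldots,r\}$, so they are exactly the types which remain. Let
$k'_1,\ldots,k'_d$ be the distinct values of $\mathbf k$, with
multiplicities $N_1,\ldots,N_d\geq2$. By regularity, these values satisfy
the hypotheses of Lemma~\ref{lm-free}.

Expand each $Y_{k'_i}^{N_i}$ by the binomial theorem, and
apply~(\ref{eq-mellin}) with $\beta=\alpha-1/m$. Each integral of
$(1+|z|)|\Gamma((N_i-z)/2)|$ is $O(m)$, and
$\sum_k\E|W_k|^\beta\leq3m^C$ by~(\ref{eq-holder}). So Lemma~\ref{lm-free}
allows us to replace $\mathcal M(\mathbf k)$ by
$\one_{h=0}\prod_i\E Y_{k'_i}^{N_i}$, with a total error
$O(m^{O(1)}H^{-1/2})$.

For $l\neq0$, the parity of $F$ gives
$$
\Bigl|\int f_{l,z}\Bigr|
=\Bigl|\int_{-1/2}^{1/2}F(t)^z\cos(\pi lt)\,dt\Bigr|
\leq e^{\Lambda(\beta)-c}\qquad(\Reel z=\beta).
$$
The terms with $p\neq q$ in the expansion of $\E Y_k^N$ are therefore
exponentially small, and what remains is $\E(Y'_k)^N$. Thus, for
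$2\leq N\leq r$,
$$
\sum_k\bigl|\E Y_k^N-\E(Y'_k)^N\bigr|\ll e^{-cm},\qquad
\sum_k\E|Y'_k|^N\ll m^C.
$$
It follows that the regular tuples contribute
$$
\one_{h=0}\sum_{\mathbf k\text{ regular}}\E[Y'_{k_1}\cdots Y'_{k_r}]+o(1).
$$

It remains to restore the irregular tuples in this last sum when $h=0$. A
tuple in which some value occurs only once contributes zero, by symmetry. In
any other irregular tuple, the distinct values satisfy a non-trivial linear
equation with integer coefficients at most $2rH$ in absolute value. One
value is then determined by the others, up to $e^{O(\sqrt m)}$ choices. We
bound its factor by~(\ref{eq-null}) and sum over the other values. The total
is $O(e^{O(\sqrt m)-cm})=o(1)$.
\end{proof}

\subsection{Proof of the limit theorem}

\begin{proof}[Proof of Theorem~\ref{th-limit}]
We have $1-J_0(y)\asymp\min(1,y^2)$. The assumption on $\Psi_m$ therefore
implies
\begin{equation}\label{eq-tight}
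\sum_k\E\min(1,|W_k|^2)\ll1,\qquad
\lim_{y\to+\infty}\limsup_{m\to+\infty}\sum_k\Prob(|W_k|>y)=0.
\end{equation}

Fix $R$ and $u$. The $Y'_k$ are independent, symmetric and bounded by $R$,
and the sum of their variances is bounded. Hence $\E\cosh(2uS'_R)\ll1$, and
$\E(uS'_R)^{2r}/(2r)!\ll4^{-r}$ uniformly in $m$ and $r$. We expand the
exponential to order $2r$, apply Proposition~\ref{pr-moments} to each term
and to the remainder, and then let $r\to+\infty$. This gives
$$
\E\bigl[e^{iuS_R}e(h\Theta)\bigr]=\one_{h=0}\,\E e^{iuS'_R}+o(1).
$$

If $y\geq1$ and $|W_k|\leq y$ for all $k$, then
$$
|S-S_R|\leq R^{-2}y^3\sum_k\min(1,|W_k|^2),
$$
and the same holds for $S'-S'_R$. We let $m$, then $R$, then $y$ tend to
infinity. By~(\ref{eq-tight}), the truncation can be removed on both sides.
Finally,
$$
\E e^{iuS'}=\prod_k\E J_0(u|W_k|)\to e^{-\Psi(u)},
$$
because the terms of $\Psi_m(u)$ tend to $0$ uniformly, by~(\ref{eq-null}).
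\end{proof}

\section{The divisors of a random integer}\label{sec-arith}

Let $n$ be uniformly distributed in $[1,x]$, and put
$$
M=\log\log x,\qquad Y=\lceil M^3\rceil,\qquad L=\lceil\exp(M^{2/3})\rceil.
$$
Let $s$ be the largest divisor of $n$ composed of primes $p<e^Y$. The
logarithms of the other prime factors will play the role of the $\theta_j$.
The primes dividing $s$ are too small for this, and we handle them by
averaging over the frequency $k$.

\subsection{The small prime factors}

Fix $\alpha\in[1,2]$ and put
$$
c_k=\sum_{d\mid s}e(k\log d),\qquad q_k=\frac{|c_k|^\alpha}{\ell_\alpha(s)}.
$$

\begin{prop}\label{pr-small}
Let $\eta_0$ be fixed and admissible. With probability $1-o(1)$, we have
$\tau(s)\leq M^4$ and, uniformly over all sets $\mathcal J$ of $L$
consecutive integers,
\begin{equation}\label{eq-block}
\frac1L\sum_{k\in\mathcal J}q_k=1+o(1),\qquad
\frac1L\sum_{k\in\mathcal J}|\sin\pi k\eta_0|\,q_k=\mu(\eta_0)+o(1).
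\end{equation}
\end{prop}

\begin{proof}
We have $\E\tau(s)\leq\prod_{p<e^Y}(1-1/p)^{-1}\ll M^3$, which gives the
first assertion. In particular, we may assume that $\omega(s)\ll\log M$.

Fix a large integer $Q$, and let $Q_p=\lceil Q\log p\rceil$. We first show
that, with probability $1-o(1)$,
\begin{equation}\label{eq-dio}
\Bigl\|j_0\eta_0+\sum_{p\mid s}j_p\log p\Bigr\|\geq e^{-\sqrt M}
\end{equation}
for all integers $|j_0|\leq Q$ and $|j_p|\leq Q_p$ such that the $j_p$ are
not all zero. By the theorem of Kubilius~\cite[Ch.~3]{Elliott}, since
$Y=o(\log x)$, the exponents in $n$ of the primes $p<e^Y$ are within $o(1)$,
in total variation, of independent geometric variables with
$\Prob(p^a\mid n)=p^{-a}$. We prove~(\ref{eq-dio}) in this model.

Let $\nu_0$ be large in terms of $Q$. We may assume, for every integer
$\nu_0\leq\nu<Y$, that $s$ has at most one prime factor with
$\lfloor\log p\rfloor=\nu$, and at most $\nu^{1/10}$ prime factors below
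$e^\nu$. Indeed, these two conditions fail with probability $O(\nu^{-2})$
and $O(\nu2^{-\nu^{1/10}})$ respectively, and both bounds are summable.

Let $p$ be the largest prime with $j_p\neq0$, and let
$\nu=\lfloor\log p\rfloor$. If $\nu<\nu_0$, only finitely many linear forms
can occur. None of them is an integer, by admissibility,
so~(\ref{eq-dio}) holds for large $x$. If $\nu\geq\nu_0$, we condition on
the prime factors below $e^\nu$. There are at most $\exp(\nu^{1/9})$ choices
for the coefficients. For each choice, the failure of~(\ref{eq-dio})
confines $\log p$ to $O(Q\nu)$ subintervals of $[\nu,\nu+1]$, of total
length $2e^{-\sqrt M}$. By the Prime Number Theorem with its classical error
term, the sum of $1/p$ over these intervals is
$O(e^{-\sqrt M}+Q\nu e^{-c\sqrt\nu})$. The probability of such a failure is
therefore
$$
\ll\sum_{\nu_0\leq\nu<Y}\exp(\nu^{1/9})
\bigl(e^{-\sqrt M}+Q\nu e^{-c\sqrt\nu}\bigr).
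$$
We let $x\to+\infty$ and then $\nu_0\to+\infty$, and
obtain~(\ref{eq-dio}).

For $p^a\,\|\,s$, let $F_p(t)=|1+e(t)+\cdots+e(at)|^\alpha$, so that
$|c_k|^\alpha=\prod F_p(k\log p)$. This function has Lipschitz constant
$O(a^3)$. By Jackson's theorem, there is a trigonometric polynomial $P_p$ of
degree at most $Q_p$ such that
$$
F_p\leq P_p\leq F_p+\eps_p,\qquad\eps_p\ll\frac{a^3}{Q\log p}.
$$
The mean of $\sum_{p\mid s}\eps_p$ is $O(1/Q)$. So this sum is at most
$Q^{-1/2}$ outside an event of probability $O(Q^{-1/2})$. With one variable
for each prime, we have
\begin{equation}\label{eq-sandwich}
\prod_pP_p-\sum_p\eps_p\prod_{p'\neq p}P_{p'}\leq\prod_pF_p\leq\prod_pP_p.
\end{equation}
Since $\int F_p\geq1$, both outer polynomials have constant term
$(1+O(Q^{-1/2}))\ell_\alpha(s)$. They have $\exp(O(\log^2M))$ other
coefficients, each of size $O(\tau(s)^2)$. Evaluate them at $(k\log p)_p$
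and average over $k\in\mathcal J$. By~(\ref{eq-dio}), each non-constant
monomial has average $O(e^{\sqrt M}/L)$. This proves the first formula
in~(\ref{eq-block}), up to an error $O(Q^{-1/2})$.

For the second formula, multiply~(\ref{eq-sandwich}) by
$|\sin\pi k\eta_0|$. Replace $|\sin\pi t|$ by a trigonometric polynomial
$P_0(t)$ of degree at most $Q$, with uniform error $O(1/Q)$.
By~(\ref{eq-dio}), only the constant terms of the outer polynomials survive.
They are multiplied by the average of $P_0(k\eta_0)$, which is
$\mu(\eta_0)+O(1/Q)+o(1)$. We conclude by letting $Q$ tend to infinity
slowly enough.
\end{proof}

\subsection{The large prime factors}

Consider data $(s;\nu_1,\ldots,\nu_{m-1})$ of the following kind. The
integer $s$ satisfies the conclusions of Proposition~\ref{pr-small}, the
integers $\nu_i$ satisfy $Y\leq\nu_1<\cdots<\nu_{m-1}$, and
$$
|m-M|\leq M^{2/3},\qquad
V:=\log(x/s)-\sum_{i<m}\nu_i\geq\nu_{m-1}+3M.
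$$
The corresponding \emph{class} is the set of the integers
$$
n=sp_1\cdots p_m\in(xe^{-\lfloor M\rfloor},x],
$$
where the $p_i$ are primes and $\lfloor\log p_i\rfloor=\nu_i$ for $i<m$. In
a class, $V-m-M\leq\log p_m\leq V$, so that $p_m>p_{m-1}$. The classes are
therefore disjoint. The quantities
$$
\tau(n)=2^m\tau(s),\qquad\ell_\alpha(n)=e^{m\Lambda(\alpha)}\ell_\alpha(s)
$$
are constant on each class.

\begin{prop}\label{pr-large}
\emph{(1)} With probability $1-o(1)$, the integer $n$ belongs to a class.

\emph{(2)} Let $g_0$ be the probability density on $\RR/\ZZ$ which is equal
to $e^t/(e-1)$ for $0<t\leq1$. A uniform element of a class can be coupled
with a vector $(\theta_1,\ldots,\theta_m)$ of density
$g_0(\Theta+\log(s/x))$ in such a way that, with probability $1-o(1)$,
$$
\|\log p_i-\theta_i\|\leq\frac1{\log x}\qquad(1\leq i\leq m).
$$
This holds uniformly over the classes.
\end{prop}

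\begin{proof}
(1) The condition on $m$ follows from the Hardy--Ramanujan Theorem and the
bound $\omega(s)\ll\log M$. The probability that $pp'\mid n$ for some
primes, equal or not, with
$\lfloor\log p\rfloor=\lfloor\log p'\rfloor\geq Y$ is $O(1/Y)$. With
probability $1-o(1)$, we have $n>xe^{-\lfloor M\rfloor}$ and the largest
prime factor $p_m$ exceeds $x^{1/M}$. The probability that it does so while
$p_m\leq p_{m-1}(\log x)^3$ is
$$
\ll\sum_{p>x^{1/M}}\frac M{p\log p}\ll\frac{M^2}{\log x}.
$$
Outside these events, $V\geq\log p_m\geq\nu_{m-1}+3M$.

(2) Divide $\RR^m$ into the cubes of the grid of mesh
$1/\lceil\log x\rceil$. Consider the cubes whose interior meets the region
$$
\nu_i\leq u_i\leq\nu_i+1\quad(i<m),\qquad
-\lfloor M\rfloor<\log(s/x)+\sum_{i\leq m}u_i\leq0.
$$
All coordinates are at least $M^3$, and $m\ll M$. By the Prime Number
Theorem, the number of vectors $(\log p_i)$ in such a cube is
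$$
\frac{1+o(1)}{V\nu_1\cdots\nu_{m-1}}\int_{\text{cube}}e^{u_1+\cdots+u_m}\,du,
$$
uniformly. The cubes which cross one of the two hyperplanes bounding
$\sum u_i$ carry a proportion $O(m/\log x)$ of the mass. So, with
probability $1-o(1)$, we can place $(\log p_i)$ in the same cube as a vector
$(u_i)$ whose density on the region is proportional to $e^{\sum u_i}$.

For this vector, $u_1,\ldots,u_{m-1}$ and $\log(s/x)+\sum u_i$ are
independent. The first $m-1$ variables are uniform modulo $1$, and the last
has density $g_0$ modulo $1$. We take $\theta_i=u_i\bmod1$.
\end{proof}

\subsection{The limit laws}

\begin{proof}[Proof of Theorem~\ref{th-main}]
We take $\alpha=1$ in cases (1) and (2), the given $\alpha$ in case (3), and
$\alpha=2$ in case (4). We take $\eta_0=\eta$ in case (1) and $\eta_0=1/2$
otherwise. By Proposition~\ref{pr-large}, it suffices to prove the
convergence for a uniform element of a class, along an arbitrary sequence of
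classes with $x\to+\infty$. On a class, $I$ is a fixed arc, with center
$t_0$ say. The normalizing factor is the constant $B$ given by
$$
B^\alpha=\frac{\eta^{\alpha-1}\ell_\alpha(n)}\rho,\qquad
\rho=\begin{cases}
\sqrt{2\pi\Lambda''(\alpha)M}\sim\sqrt{2\pi\gamma_m}&\text{in case (3),}\\
1&\text{otherwise.}
\end{cases}
$$
In cases (2) to (4), we have $\log\eta=-\delta m\log2+O(\log m)$.

In every case $B\geq e^{cm}$. This is clear except in case (3), where
$$
m^{-1}\log B\to\Lambda'(\alpha)-\delta_\alpha\log2.
$$
This limit has derivative $(1-\alpha)\Lambda''(\alpha)<0$ in $\alpha$, and
its value at $\alpha=2$ is $\log2-1/2>0$.

\smallskip
(a) \emph{Reduction to Theorem~\ref{th-limit}.} Consider the $\tau(n)$
points
\begin{equation}\label{eq-points}
\log d+\sum_{i\in E}\theta_i\qquad(d\mid s,\ E\subset\{1,\ldots,m\}).
\end{equation}
Sum over these points the non-constant terms of the Fourier series of
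$\one_I$, truncated at $K=3^m$. The result is $BS$, where $S$ is as in
Section~\ref{sec-limit} with
$$
b_k=\frac{2\sin\pi k\eta}{\pi k}\,\frac{c_k\,e(-kt_0)}B.
$$
The truncated series is uniformly bounded, and its distance to $\one_I$ in
$L^1$ is $O(K^{-1}\log K)$. When the coupling succeeds, replacing the
$\theta_i$ by the $\log p_i$ changes the count only through points within
$m/\log x$ of an endpoint of $I$. Each point~(\ref{eq-points}) with
$E\neq\emptyset$ has a bounded density. So $|D(n;I)-BS|$ is then bounded by
a random variable of mean
$$
\ll\tau(s)\Bigl(1+\frac{2^m\log K}K+\frac{2^mm}{\log x}\Bigr)\ll M^4=o(B).
$$

It thus suffices to find the limit law of $S$. We can approximate $g_0$ in
$L^1$ by trigonometric polynomials. The conclusion of
Theorem~\ref{th-limit}, for all $h$, therefore implies that
$\E e^{iuS}\to e^{-\Psi(u)}$ under the density $g_0(\Theta+\log(s/x))$ as
well. From now on the $\theta_i$ are independent and uniform, and we check
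the hypotheses of that theorem.

We have $\sum|b_k|\ll m\tau(s)/B\ll e^{-cm}$. With
$\psi(t)=|2\sin(\pi t)/(\pi t)|$, we also have
\begin{equation}\label{eq-weights}
w_k=\rho\,\eta\,\psi(k\eta)^\alpha q_k,\qquad
\log|b_k|+m\Lambda'(\alpha)=\frac{\log w_k+\delta_\alpha m\log2}\alpha.
\end{equation}
Since $q_k\leq M^8$, the first formula gives $\sum w_k\leq m^{O(1)}$,
and~(\ref{eq-hyp}) holds.

It remains to compute $\Psi$. Fix $u$, and let
$g(v)=e^{-\alpha v}(1-J_0(ue^v))$. By~(\ref{eq-tilt}),
\begin{equation}\label{eq-psi}
\Psi_m(u)=\sum_{k\leq K}w_k\,\E\,g(\log|b_k|+T_m),
\end{equation}
where the terms with $b_k=0$ are omitted. If $\alpha<2$, then $g$ decays
exponentially at both ends, and the Mellin transform of $J_0$ gives
$\int_\RR g=C_\alpha|u|^\alpha$. Note that $C_1=1$.

\smallskip
(b) \emph{Cases \emph{(1)} and \emph{(2)}.} Here $w_k=a_k/k$, where
$a_k=(2/\pi)|\sin\pi k\eta|\,q_k$. Put
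$$
(k_*,\kappa)=\begin{cases}
(mL,\ 2\mu(\eta)/\pi)&\text{in case (1),}\\
(m/\eta,\ 4/\pi^2)&\text{in case (2).}
\end{cases}
$$
The terms $k\leq k_*$ contribute $o(1)$ to~(\ref{eq-psi}). In case (1),
this follows from~(\ref{eq-null}), since $k_*=e^{o(m)}$. In case (2), we
have $L\eta\to0$, so~(\ref{eq-block}) gives
$$
\sum_{k\leq k_*}w_k\ll\sum_{k\leq k_*}\min(\eta,1/k)\,q_k\ll\log m,
$$
while each expectation is $O(m^{-1/2})$ by Lemma~\ref{lm-llt}.

Put $\zeta_k=(\log k-\delta_1m\log2)/\sqrt{\gamma_m}$. The indices with
$a_k<m^{-2}$ have total weight $O(1/m)$, so they can be removed or restored
freely. For the other indices, $\log a_k\ll\log m$, and the parameter
$\zeta$ of Lemma~\ref{lm-llt} is $-\zeta_k+o(1)$ by~(\ref{eq-weights}).
Hence
$$
\Psi_m(u)=\sum_{k_*<k\leq K}\frac{a_k}{k\sqrt{\gamma_m}}
\Bigl(|u|\varphi(\zeta_k)+o\Bigl(\frac1{1+\zeta_k^2}\Bigr)\Bigr)+o(1).
$$

Divide this range into blocks of length $L\lceil k_*/(L\sqrt m)\rceil$,
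which is $o(k_*)$. On each complete block, the mean of $a_k$ is
$\kappa+o(1)$. In case (1), this is~(\ref{eq-block}). In case (2), it holds
because $|\sin\pi k\eta|$ varies by $o(1)$ over $L$ consecutive integers,
while a block contains about $\sqrt m$ of its periods. Comparing the sum
with an integral in the variable $\zeta_k$, we get
$$
\Psi(u)=\kappa|u|\int_{\zeta_*}^{+\infty}\varphi,\qquad
\zeta_*=\lim\frac{\log k_*-\delta_1m\log2}{\sqrt{\gamma_m}}.
$$
We have $\zeta_*=0$ if $\delta=\delta_1$, and $\zeta_*=-\infty$ in the other
cases. This proves (1) and (2).

\smallskip
(c) \emph{Cases \emph{(3)} and \emph{(4)}.} Now $\alpha>1$, $L\eta\to0$ and
$K\eta\to+\infty$. From~(\ref{eq-block}) and the bound $\psi(t)\leq1/t$, we
get
$$
\sum_{k\leq K}\frac{w_k}\rho\to\int_0^\infty\psi(t)^\alpha dt.
$$
The indices $k>m/\eta$ contribute $O(m^{1-\alpha})$ to this sum. The indices
$k\leq m/\eta$ with $w_k/\rho<\eta m^{-2}$ contribute $O(1/m)$. Both sets
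are negligible in~(\ref{eq-psi}), because the expectations there are
$O(1/\rho)$. For the remaining indices, $\log w_k=\log\eta+O(\log m)$, and
therefore
\begin{equation}\label{eq-center}
\log|b_k|+m\Lambda'(\alpha)
=\frac{(\delta_\alpha-\delta)m\log2}\alpha+O(\log m).
\end{equation}

In case (3), we have $\delta=\delta_\alpha$, so Lemma~\ref{lm-llt} applies
with $\zeta=o(1)$. Each remaining expectation in~(\ref{eq-psi}) is
$(C_\alpha|u|^\alpha+o(1))/\rho$, and $\Psi(u)=\kappa_\alpha|u|^\alpha$.

In case (4), the function $g$ is bounded, with limits $u^2/4$ at $-\infty$
and $0$ at $+\infty$. The variable $\log|b_k|+T_m$ has mean
(\ref{eq-center}) and variance $\gamma_m\asymp m$. By the Central Limit
Theorem, each remaining expectation tends uniformly to $u^2/4$ if
$\delta>\delta_2$, and to $u^2/8$ if $\delta=\delta_2$. Since
$\int_0^\infty\psi^2=2$, we obtain $\Psi(u)=u^2/2$ and $\Psi(u)=u^2/4$
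respectively.
\end{proof}

\subsection{The discrepancy}

\begin{proof}[Proof of Theorem~\ref{th-disc}]
Let $I$ be a half-circle. By Theorem~\ref{th-main}\,(1), the ratio
$D(n;I)/\ell_1(n)$ converges to the Cauchy law of scale $1/\pi$, which has
no atom at $0$. Moreover,
$$
\Delta(n)\geq|D(n;I)|,\qquad
\ell_1(n)\geq(4/\pi)^{\omega(n)-\omega_2(n)},
$$
where $\omega_2(n)$ is the number of primes whose square divides $n$. Since
$\omega_2(n)$ has bounded mean, the lower bound follows.

For the upper bound, we carry out the first moment argument of Hall and
K\'atai inside a class. When the coupling succeeds, $\Delta(n)$ exceeds the
discrepancy of the points~(\ref{eq-points}) by at most
$2m\tau(n)/\log x=o(1)$. By the Erd\H{o}s--Tur\'an inequality, the latter
discrepancy is
$$
\ll\frac{\tau(n)}K+\sum_{k\leq K}\frac{|c_kZ_k|}k.
$$
As $g_0$ is bounded, the mean of this expression is
$O(\tau(s)m(4/\pi)^m)=O(M^5(4/\pi)^{\omega(n)})$. Markov's inequality gives
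the upper bound. The last assertion follows because
$\log\tau(n)\sim\omega(n)\log2\sim(\log2)\log\log n$ for almost all $n$.
\end{proof}

\begin{rem}
Theorem~\ref{th-disc} determines $\Delta(n)$ up to a power of $\log\log n$,
and we have not tried to optimize that power. This precision is enough to
transfer the Erd\H{o}s--Kac Theorem from $\omega(n)$ to the discrepancy: for
$n$ uniform in $[1,x]$, the ratio
$$
\frac{\log\Delta(n)-\log(4/\pi)\log\log x}{\log(4/\pi)\sqrt{\log\log x}}
$$
converges in law to a standard Gaussian variable.
\end{rem}

\end{document}
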